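\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RePt}{\mathrm{Re}\,}
\newcommand{\ImPt}{\mathrm{Im}\,}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bbC}{\mathbb{C}}

\begin{document}

\title[The exact norm of the Bergman projection]{The exact norm of the Bergman projection over the Siegel upper half-space for large dimensions and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu gave two-sided estimates for the $L^p$ norm of the Bergman projection over the Siegel upper half-space in $\bbC^{n+1}$ and conjectured that his lower bound is the exact value. We prove this equality for every sufficiently large $n$ and all $p$ with $\max\{p,p/(p-1)\}\geq n^{A_0n}$, where $A_0$ is an absolute constant. The norms of certain weighted Bergman projections follow.
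\end{abstract}

\maketitle

\section{Introduction}

Write points of $\bbC^{n+1}$ as $z=(z',z_{n+1})$ with $z'\in\bbC^n$, and put $y(z):=\ImPt z_{n+1}-|z'|^2$. The Siegel upper half-space is the domain
\[
\calU^n:=\{z\in\bbC^{n+1}: y(z)>0\}.
\]
Its Bergman projection, which projects $L^2(\calU^n)$ orthogonally onto the holomorphic functions, is
\[
(P_{\calU^n}F)(z)=\frac{(n+1)!}{4\pi^{n+1}}\int_{\calU^n}\Big[\frac i2(\bar w_{n+1}-z_{n+1})-z'\cdot\overline{w'}\Big]^{-n-2}F(w)\,dV(w),
\]
where $V$ is Lebesgue measure. For $1<p<\infty$ and $q:=p/(p-1)$, Liu \cite[Theorem 1]{Liu18} proved that
\begin{equation}\label{eq:liu}
\frac{\Gamma(\frac{n+2}p)\Gamma(\frac{n+2}q)}{\Gamma^2(\frac{n+2}2)}
~\leq~\|P_{\calU^n}\|_{p\to p}~\leq~
\frac{(n+1)!}{\Gamma^2(\frac{n+2}2)}\,\frac{\pi}{\sin\frac\pi p},
\end{equation}
and conjectured \cite[Conjecture 6]{Liu18} that the first inequality is an equality. The ratio of the two bounds tends to $n+2$ as $p\to\infty$, so \eqref{eq:liu} does not determine even the leading term of the norm. Our main result closes the gap when the dimension and the exponent are large.

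\begin{thm}\label{thm:main}
There is an absolute constant $A_0$ such that, if $n\geq A_0$ and $\max\{p,q\}\geq n^{A_0n}$, then
\[
\|P_{\calU^n}\|_{p\to p}=\frac{\Gamma(\frac{n+2}p)\Gamma(\frac{n+2}q)}{\Gamma^2(\frac{n+2}2)}.
\]
\end{thm}

On the unit ball, the order of growth of the norm in $p$ was found by Zhu \cite{Zhu06}. Explicit bounds on the disk and the ball are due to Dostani\'c \cite{Dos08} and Liu \cite{Liu15}, and Liu, Per\"al\"a and Zhou \cite{LPZ18} treated standard weights on the disk. For the endpoint $p=\infty$ on the disk, Hedenmalm \cite{Hed17} proved sharp exponential integrability estimates. The norm of the Riesz projection is known by the theorem of Hollenbeck and Verbitsky \cite{HV00}, but we know of no published evaluation of $\|P_{\calU^n}\|_{p\to p}$ with $p\neq2$.

Theorem \ref{thm:main} also has a consequence in each fixed dimension. Let $P_{n,\alpha}$ be the Bergman projection of $\calU^n$ for the measure $y^\alpha dV$.

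\begin{cor}\label{cor:weighted}
Let $n,\alpha\geq0$ be integers with $n+\alpha\geq A_0$, and suppose that $\max\{p,q\}\geq(n+\alpha)^{A_0(n+\alpha)}$. Then the norm of $P_{n,\alpha}$ on $L^p(y^\alpha dV)$ is
\[
\Gamma\big(\tfrac{n+2+\alpha}p\big)\Gamma\big(\tfrac{n+2+\alpha}q\big)\big/\Gamma^2\big(\tfrac{n+2+\alpha}2\big).
\]
\end{cor}

For $n=0$ this is the half-plane counterpart of the formula conjectured in \cite{LPZ18}. We do not settle the whole of Liu's conjecture. Our argument says nothing about the unweighted problem in low dimensions, about moderate $p$, or about the Cauchy-Szeg\"o projection, and we have not computed $A_0$.

Only the upper estimate needs proof. The test functions of \cite{Liu18} approximate a homogeneous function that is singular at one boundary point. Given an arbitrary $F$, we select the runs of scales, called tubes, along which $F$ resembles a multiple of such a function. On a single tube the sharp inequality holds, apart from a gain where the tube begins and a loss proportional to the deviation of $F$ from the model. The main task is to show that the losses pay for the gains of all new tubes. High dimension is used here. A Gaussian packing lemma shows that only $e^{o(n)}$ tubes can start near a given one, while each interruption of a tube costs a factor $e^{-cn}$. The selection is a stopping-time argument in the tradition of Calder\'on-Zygmund and Carleson (see \cite{Ste93}). The packing lemma uses the duality device of Hal\'asz and Montgomery for large values \cite{Mon71}.

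Section 2 fixes the notation, and Section 3 contains the estimates that must be uniform in the dimension. Tubes are constructed in Section 4 and counted in Section 5. Section 6 completes the proofs.

\section{Preliminaries}

\subsection{Conventions}
By duality we may assume $p>2$. Put
\begin{gather*}
N:=n+2,\qquad a:=N/p,\qquad b:=N-a,\qquad m:=1200,\\
\Theta:=N^{1/20},\qquad \vartheta:=\Theta^{1/10},\qquad r_k:=\Theta^k,\qquad y_k:=r_k/N=r_{k-20}\quad(k\in\mathbb Z).
\end{gather*}
We use three kinds of constants, all of which may change from line to line.
\begin{itemize}
\item $A$ is an absolute constant, as is the constant implied by $O(\cdot)$.
\item $C$ is a positive quantity not exceeding $N^{AN}$.
\item $o(1)$ is a quantity of modulus at most $Cp^{-1/2}$.
\end{itemize}
Throughout, $n\geq A_0$ and $p\geq n^{A_0n}$, with $A_0$ chosen last. Thus $o(1)$ is smaller than each of the finitely many quantities $1/C$ with which we compare it.

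\subsection{Heisenberg geometry}
The letters $\xi,\zeta$ denote points of the boundary $b\calU^n$, and $\bfi=(0',i)$. Set
\[
\rho(z,w):=i(\bar w_{n+1}-z_{n+1})-2z'\cdot\overline{w'},\qquad d(z,w):=|\rho(z,w)|.
\]
This $\rho$ is twice that of \cite{Liu18}. We have $\RePt\rho\geq0$ and $\rho(\xi+y\bfi,w)=\rho(\xi,w)+y$. The Heisenberg translations preserve $\rho$ and $V$ and are transitive on $b\calU^n$ \cite[Chapter XII]{Ste93}. The dilation $\delta_r(z)=(\sqrt r z',rz_{n+1})$ multiplies $\rho$ by $r$. Also
\begin{equation}\label{eq:rho}
\rho(z,w)=\rho(z,0)+\rho(0,w)-2z'\cdot\overline{w'},\qquad |z'|^2\leq d(z,0).
\end{equation}
Hence $\sqrt d$ satisfies the triangle inequality when the middle point is on the boundary. It does so in general, since lowering that point decreases both distances. Another consequence of \eqref{eq:rho} is
\begin{equation}\label{eq:smooth}
|\rho(z,w)^{-N}-\rho(\zeta,w)^{-N}|\leq A^N\frac{d(z,\zeta)^{1/2}}{d(\zeta,w)^{N+1/2}}\qquad\text{if } d(\zeta,w)\geq16\,d(z,\zeta).
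\end{equation}

A \emph{ball} is a set $\Delta(\xi,r):=\{\zeta: d(\xi,\zeta)\leq r\}$. A set is \emph{$r$-separated} if $d>r$ for any two of its points. The Haar measure of $\Delta(\xi,r)$ is proportional to $r^{N-1}$. So for $R\geq r$, an $r$-separated subset of $\Delta(\xi,R)$ has at most $(9R/r)^{N-1}$ points, and that many balls of radius $r$ cover $\Delta(\xi,R)$. We also use
\begin{align*}
Q(\xi,r)&:=\{w\in\calU^n: d(\xi,w)<r\},\qquad S_k(\xi):=Q(\xi,r_{k+1})\setminus Q(\xi,r_k),\\
Q^*(\xi,r)&:=\{\zeta+y\bfi:\ \zeta\in\Delta(\xi,r/4),\ r/2<y<3r/4\}\subset Q(\xi,r).
\end{align*}

Let $\nu:=2^n\pi^{-n-1}\Gamma^2(N/2)\,V$. From now on, norms and integrals over $\calU^n$ refer to $\nu$. We have $\nu(Q(\xi,r))=r^N/N$ and $\nu(Q^*(\xi,r))\geq4^{-N}r^N/N$. In the polar coordinates $w=\delta_{e^t}\omega$, $\rho(\omega,0)=e^{i\theta}$,
\[
d\nu=e^{Nt}\,dt\,d\sigma(\omega),
\]
where $\sigma$ is a probability measure. Under $\sigma$, the angle $\theta\in(-\frac\pi2,\frac\pi2)$ has density proportional to $\cos^n\theta$, and given $\theta$, the vector $\omega'$ is uniform on $\{|\omega'|^2<\cos\theta\}$. By translation we have such coordinates about every $\zeta$.

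\subsection{The normalized projection}
Let $T$ be $P_{\calU^n}$ divided by the left side of \eqref{eq:liu}. Then
\[
TF(z)=\beta\int\rho(z,w)^{-N}F(w)\,d\nu(w),\qquad \beta:=\frac{\Gamma(N)}{\Gamma(a)\Gamma(b)}=a(1+o(1)),
\]
and we must show that $\|T\|_{p\to p}\leq1$. We quote two facts from \cite[Theorem 2 and Lemma 13]{Liu18}, in our normalization. First,
\begin{equation}\label{eq:L2}
\text{the operator with kernel $d(z,w)^{-N}$ has norm $\pi$ on $L^2(\nu)$.}
\end{equation}
Second, for $1\leq j\leq m$,
\begin{equation}\label{eq:FR}
\int|\rho(\xi,w)+y|^{-N-j}d\nu(w)=\frac{\Gamma(j)\Gamma^2(N/2)}{(2y)^j\,\Gamma^2((N+j)/2)}\leq A(Ny)^{-j}.
\end{equation}

\subsection{Homogeneous extremals}
Writing $\rho(w,\zeta)=e^{t+i\theta}$, define
\[
f_\zeta:=e^{-at-ia\theta},\quad g_\zeta:=e^{-bt-ib\theta},\quad F_\zeta:=e^{-at-ib\theta},\quad G_\zeta:=e^{-bt-ia\theta}.
\]
Then $f_\zeta\bar G_\zeta=F_\zeta\bar g_\zeta=e^{-Nt}$ and, with absolutely convergent integrals,
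\begin{equation}\label{eq:eigen}
TF_\zeta=f_\zeta,\qquad TG_\zeta=g_\zeta.
\end{equation}
Indeed, $TF_0$ is holomorphic and invariant under rotations of $z'$, so it depends only on $z_{n+1}$. It equals $y^{-a}$ at $y\bfi$, because $\int_0^\infty(y+re^{-i\theta})^{-N}(re^{-i\theta})^b\,dr/r=y^{-a}/\beta$ for each $\theta$. The second identity follows by exchanging $a$ and $b$.

Finally, let $K_\xi:=\rho(\xi,\cdot)^{-N}$ and $K_{\xi,r}:=K_\xi 1_{\{d(\xi,\cdot)\geq r\}}$, and define the truncations
\[
\phi[H](\xi,r):=\frac\beta\mu\int K_{\xi,r}H,\qquad \mu:=\frac\beta a\int e^{ia\theta}d\sigma=N^a(1+O(a)).
\]
The positive number $\mu$ is chosen so that $\phi[F_\zeta](\zeta,r)=r^{-a}$.

\section{Technical lemmas}

\subsection{Dimension-free kernel estimates}

\begin{lem}\label{lem:kernel}
Let $r,y>0$ and $\delta:=Nd(\xi,\zeta)/r$.
\begin{enumerate}
\item[(i)] $\|(\rho(\xi,\cdot)+y)^{-N}-K_{\xi,Ny}\|_1\leq A$.
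\item[(ii)] If $\delta\leq1$, then $\|K_{\xi,r}-K_{\zeta,r}\|_1\leq A\sqrt\delta$.
\item[(iii)] If $\delta\leq\sqrt N$, the $\sigma$-mean of $|K_\xi/K_\zeta|^2$ on $\{d(\zeta,\cdot)=r\}$ is at most $Ae^{A\delta}$.
\item[(iv)] There is an absolute $\eta\in(0,\frac1{10})$ with the following property. If $\delta=1$ and $E$ is either $\{2r<d(\zeta,\cdot)<4r\}$ or $\{r/4<d(\zeta,\cdot)<r/2\}$, then
\[
\int_E\big(|K_\xi|+|K_\zeta|-|K_\xi+K_\zeta|\big)\geq3\eta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use $|\rho+y|^{-N}\leq2Ny|\rho+y|^{-N-1}$ and \eqref{eq:FR} where $|\rho|<Ny$. Elsewhere use $|(\rho+y)^{-N}-\rho^{-N}|\leq Ny|\rho|^{-N-1}$.

For the rest, take $\zeta=0$ and $\xi'=(|\xi'|,0,\dots,0)$, and let $\psi:=\arg\rho(\xi,0)$. By \eqref{eq:rho}, on the sphere $d(0,\cdot)=r$,
\[
K_\xi/K_0=(1+\chi/N)^{-N},\qquad \chi:=e^{i\theta}\big(\delta e^{i\psi}-2\sqrt{\delta\cos\psi}\,\sqrt N\bar\omega_1\big).
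\]
Since $\omega'$ is rotation invariant and $|\omega'|\leq1$, we have $\sigma(\sqrt N|\omega_1|>x)\leq(1-x^2/N)_+^{n-1}\leq e^{-x^2/2}$. If $\delta\leq\sqrt N$, then $|\chi|\leq N/2$, so $|K_\xi/K_0-1|\leq e^{2|\chi|}-1$. This gives (iii). It also shows that $|K_\xi/K_0-1|$ has mean at most $A\sqrt\delta$ when $\delta\leq3$. Apply this on the spheres of radius $re^s$, $s\geq-1$, and integrate in $s$. The two cutoffs in (ii) differ only where $|s|\leq A\sqrt{\delta/N}$, so (ii) follows.

If (iv) failed, the integral would tend to $0$ along a sequence with $N\to\infty$ and $\psi$ convergent. On the sphere of radius $r/\lambda$, the ratio $K_\xi/K_0$ then converges in law to $e^{-\chi}$, where $\chi=\lambda e^{i\psi}-2\sqrt{\lambda\cos\psi}\,\gamma$ and $\gamma$ is a standard complex Gaussian. For $0<\lambda\leq4$, almost surely $\ImPt\chi\notin2\pi\mathbb Z$, and so $1+|e^{-\chi}|-|1+e^{-\chi}|>0$. This contradicts Fatou's lemma.
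\end{proof}

\subsection{A Gaussian packing lemma}
For a bounded function $H$ on $\bbC^n$ put
\[
\widetilde H(x):=\pi^{-n}\int_{\bbC^n}H(z)\,e^{-|z|^2+2x\cdot\bar z-|x|^2}dz.
\]

\begin{lem}\label{lem:gauss}
Let $|H|\leq1$ and $0<\epsilon<1$. Suppose that finitely many points $x_j$ satisfy $|\widetilde H(x_j)|\geq\epsilon$ and $|x_i-x_j|^2\geq2\log(2/\epsilon^2)$ for $i\neq j$. Then $\sum_je^{-5|x_j-x|^2}\leq2/\epsilon^2$ for every $x\in\bbC^n$.
\end{lem}

\begin{proof}
A translation of $|\widetilde H|$ amounts to translating $H$ and changing its phase. So we may assume that the sum is largest at $x=0$. Put $w_j:=e^{-5|x_j|^2}$ and $W:=\sum w_j$. Comparison with $x=\frac3{10}x_i$ gives
\[
\sum_jw_je^{3\RePt x_i\cdot\bar x_j}\leq We^{|x_i|^2/2}.
\]
Choose $|s_j|=1$ with $s_j\widetilde H(x_j)\geq\epsilon$. The Cauchy-Schwarz inequality for the Gaussian measure, applied to $\sum w_js_j\widetilde H(x_j)$, yields
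\[
\epsilon^2W^2\leq\sum_{i,j}w_iw_j\exp\big(-|x_i|^2-|x_j|^2+4\RePt x_i\cdot\bar x_j\big).
\]
The diagonal contributes at most $W$. The exponent is at most $-\frac12|x_i-x_j|^2-\frac12|x_i|^2+3\RePt x_i\cdot\bar x_j$, so the other terms contribute at most $\epsilon^2W^2/2$.
\end{proof}

\subsection{A covering lemma}

\begin{lem}\label{lem:cover}
Let $s>0$, and let $|H|\leq2$ vanish outside $Q(\xi_0,N^2s)$. The set of $\xi\in\Delta(\xi_0,\Theta^6s)$ such that
\[
\Big|y^m\partial_y^m\int(\rho(\xi,w)+y)^{-N}H(w)\,d\nu(w)\Big|\geq N^{-3}\quad\text{for some }y\in[s,\vartheta s]
\]
can be covered by $e^{N^{1/3}}$ balls of radius $\vartheta^4s$.
\end{lem}

\begin{proof}
Take $\xi_0=0$ and $s=1$. Insert $(\rho+y)^{-N}=\Gamma(N)^{-1}\int_0^\infty\lambda^{N-1}e^{-\lambda(\rho+y)}d\lambda$, and note that
\[
\rho(\xi,w)=|w'|^2-2\xi'\cdot\overline{w'}+|\xi'|^2+y(w)+i\RePt(w_{n+1}-\xi_{n+1}).
\]
Integrating first in $y(w)$ and $\RePt w_{n+1}$ leaves a function of $w'$ bounded by $4N^2/\lambda$. Also $d\nu/dV\leq\pi^{-n}\Gamma(N)$. Hence there are functions $|H_\lambda|\leq1$ on $\bbC^n$, independent of $\xi$ and $y$, for which the quantity in the statement is at most
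\[
4N^2\int_0^\infty(\lambda y)^me^{-\lambda y}\,|\widetilde H_\lambda(\sqrt\lambda\,\xi')|\,d\lambda.
\]
Here $|\widetilde H_\lambda|\leq1$ and $\vartheta^m=N^6$, so the ranges $\lambda<\vartheta^{-2}$ and $\lambda>\vartheta$ contribute $O(N^{-4})$. For each $\xi$ in our set, therefore, $|\widetilde H_\lambda(\sqrt\lambda\,\xi')|\geq N^{-6}$ on a set of $\lambda\in[\vartheta^{-2},\vartheta]$ of measure at least $N^{-6}$.

Take $\ell$ points $\xi_j$ of the set with $|\xi_i'-\xi_j'|^2\geq\vartheta^3$. A single $\lambda$ serves at least $\ell N^{-7}$ of them. We have $\lambda|\xi_i'-\xi_j'|^2\geq\vartheta$ and $\lambda|\xi_j'|^2\leq\vartheta\Theta^6$, so Lemma \ref{lem:gauss} gives $\ell\leq2N^{19}e^{5\vartheta\Theta^6}\leq e^{N^{1/3}}/N$.

Choose the $\xi_j$ maximally. Each point $\xi$ of the set has $|\xi'-\xi_j'|^2<\vartheta^3$ for some $j$. After $\xi_j$ is translated to $0$, these points satisfy $|\xi'|^2<\vartheta^3$ and $|\RePt\xi_{n+1}|\leq4\Theta^6$. So $N$ balls of radius $\vartheta^4$ cover them.
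\end{proof}

\section{Decomposition into tubes}

Fix a bounded $F$ with compact support in $\calU^n$ and $\|F\|_p>0$. Put $f:=TF$ and $X:=|F|^{p/2}$. It suffices to prove that $\|f\|_p\leq\|F\|_p$.

\subsection{Levels}
Write $\phi:=\phi[F]$ and $\phi_k(\xi):=\phi(\xi,r_k)$, and let $X_k(\xi)$ be the mean of $X$ over $Q(\xi,r_{k+1})$. Define
\[
\Lambda_k(\xi):=\sup_{j\geq k}\max\big\{|\phi_j(\xi)|,\ (X_j(\xi)/p)^{2/p}\big\},\qquad h_k(\xi):=\Lambda_k(\xi)^pr_k^N.
\]

\begin{lem}\label{lem:level}
\begin{enumerate}
\item[(i)] If $|K|\leq Cr_k^{-N}(1+d(\xi,\cdot)/r_k)^{-N-1/2}$ and $s\in\{1,2\}$, then
\begin{equation}\label{eq:basic}
\int|K||F|^s\leq(\|K\|_1+o(1))\Lambda_k(\xi)^s.
\end{equation}
\item[(ii)] If $d(\xi,\zeta)\leq r_{k+2}$, then $\Lambda_k(\xi)^p\leq C\Lambda_{k+1}(\zeta)^p\leq C\Lambda_k(\zeta)^p$.
\item[(iii)] If $r_k\leq y\leq r_{k+1}$, then $|f(\xi+y\bfi)|^p\leq C\Lambda_k(\xi)^p$.
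\end{enumerate}
\end{lem}

\begin{proof}
Summing over shells gives $\int|K|X\leq Cp\Lambda_k(\xi)^{p/2}$, and (i) follows by H\"older's inequality.

For (ii), let $j\geq k$. Then $X_j(\xi)\leq\Theta^{2N}X_{j+2}(\zeta)$. Lemma \ref{lem:kernel}(ii) gives $\|K_{\xi,r_j}-K_{\zeta,r_{j+22}}\|_1\leq A\log N$. Hence $|\phi_j(\xi)|\leq(1+Aa\log N)\Lambda_{k+1}(\zeta)$.

Similarly, Lemma \ref{lem:kernel}(i) gives $|f(\xi+y\bfi)-\mu\phi_k(\xi)|\leq Aa\Lambda_k(\xi)\log N$. Since $\mu^p\leq C$, this proves (iii).
\end{proof}

Whenever we use \eqref{eq:basic}, the pointwise hypothesis on $K$ is evident or follows from \eqref{eq:smooth}. The same proof gives \eqref{eq:basic} for any function $H$ and number $\Lambda$ in place of $F$ and $\Lambda_k(\xi)$, provided the means of $|H|^{p/2}$ over $Q(\xi,r)$, $r\geq r_k$, are at most $Cp\Lambda^{p/2}$.

For a given $\xi$, call the index $k$
\begin{itemize}
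\item a \emph{source} if $X_k(\xi)=p\Lambda_k(\xi)^{p/2}$;
\item \emph{good} if it is not a source and $h_k(\xi)\geq e^{-\eta N}h_{k+1}(\xi)$;
\item \emph{ordinary} otherwise.
\end{itemize}
All large $k$ are sources, because $F$ has compact support. If $k$ is not a source, then $\Lambda_k=\max\{|\phi_k|,\Lambda_{k+1}\}$.

\begin{lem}\label{lem:good}
Let $k$ be good for $\xi$.
\begin{enumerate}
\item[(i)] $\Lambda_k(\xi)=|\phi_k(\xi)|$, and for measurable $E\subset S_k(\xi)$,
\begin{equation}\label{eq:aligned}
\RePt\frac1{\phi_k(\xi)}\int_EK_\xi F\geq\int_E|K_\xi|-\eta-o(1).
\end{equation}
\item[(ii)] For $r_k\leq r\leq r'\leq r_{k+1}$ we have $\phi(\xi,r)=(1+o(1))\phi_k(\xi)$ and
\[
e^{-2\eta N}\leq\frac{|\phi(\xi,r)|^p\,r^N}{|\phi(\xi,r')|^p\,r'^N}\leq1+o(1).
\]
\item[(iii)] If $k$ is also good for $\zeta$, then $d(\xi,\zeta)\notin[y_k,y_{k+1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
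Goodness gives $\Lambda_{k+1}\leq e^{-a(\log\Theta-\eta)}\Lambda_k$. Hence $\Lambda_k=|\phi_k|$ and $\RePt(1-\phi_{k+1}/\phi_k)\geq a(\log\Theta-\eta-o(1))$. This is \eqref{eq:aligned} for $E=S_k(\xi)$. For general $E$, estimate the integral over $S_k(\xi)\setminus E$ by \eqref{eq:basic}.

The first claim in (ii) follows from \eqref{eq:basic}. Moreover,
\[
\log\Big|\frac{\phi(\xi,r)}{\phi(\xi,r')}\Big|=\RePt\frac{\phi(\xi,r)-\phi(\xi,r')}{\phi_k(\xi)}+a\,o(1).
\]
By \eqref{eq:aligned} and \eqref{eq:basic}, this lies between $a(\log\frac{r'}r-\eta-o(1))$ and $a(\log\frac{r'}r+o(1))$. This proves (ii).

If (iii) fails, one of the two sets $E$ in Lemma \ref{lem:kernel}(iv), with $r=Nd(\xi,\zeta)$, lies in $S_k(\xi)\cap S_k(\zeta)$. Also $\phi_k(\zeta)=(1+o(1))\phi_k(\xi)$ by \eqref{eq:basic}. Adding \eqref{eq:aligned} for $\xi$ and $\zeta$ and using \eqref{eq:basic}, we get $\int_E|K_\xi+K_\zeta|\geq\int_E(|K_\xi|+|K_\zeta|)-2\eta-o(1)$. This contradicts Lemma \ref{lem:kernel}(iv).
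\end{proof}

\subsection{Tubes}
Taking $E=S_k(\xi)\setminus\operatorname{supp}F$ in \eqref{eq:aligned} shows that good pairs $(\xi,k)$ occur only for finitely many $k$ and for $\xi$ in a bounded set. We define finite sets $\calZ_k$ by upward induction on $k$. Keep the points of $\calZ_{k-1}$ for which $k$ is good, and enlarge this set to a maximal $y_k$-separated set of points for which $k$ is good. By Lemma \ref{lem:good}(iii),
\begin{equation}\label{eq:sep}
\calZ_k\text{ is $y_{k+1}$-separated,}
\end{equation}
so the induction can continue.

A \emph{tube} is a pair $\tau=(\zeta,I)$, where $I$ is a maximal interval of integers $k$ with $\zeta\in\calZ_k$. Its \emph{cells} are the pairs $(\zeta,k)$, $k\in I$. By construction, $1+\max I$ is not good for $\zeta$. Put
\[
\Omega_\tau:=\bigcup_{k\in I}S_k(\zeta)=\{e^{t_-}\leq d(\zeta,\cdot)<e^{t_+}\}.
\]
In polar coordinates about $\zeta$, define for $t_-\leq t\leq t_+$
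\begin{gather*}
c(t):=e^{at}\phi(\zeta,e^t),\qquad B(t):=|c(t)|^p,\qquad M_\tau:=|\phi(\zeta,e^t)|^{p/2},\\
F=c(t)F_\zeta\,(1+u),\qquad f=c(t)f_\zeta\,(1+v),\qquad D(t):=\int|u|^2d\sigma.
\end{gather*}
Thus $M_\tau^2\,d\nu=B\,dt\,d\sigma$ on $\Omega_\tau$, and $B(\log r_k)=h_k(\zeta)$ for $k\in I$. Differentiation gives $c'/c=-\frac\beta\mu\int ue^{ia\theta}d\sigma$ almost everywhere, so
\begin{equation}\label{eq:cprime}
|c'|\leq2a|c|\sqrt D,\qquad |B'|\leq2NB\sqrt D.
\end{equation}
By Lemma \ref{lem:good}(ii), $h_k(\zeta)\leq2B(\log r_{k+1})$ for $k\in I$, and
\begin{equation}\label{eq:Bratio}
e^{-N-N(t-s)/4}\leq B(s)/B(t)\leq2e^{(t-s)/8}\qquad(t_-\leq s\leq t\leq t_+).
\end{equation}

Let $\calE_\tau$ be the measure $BD\,dt$ on $[t_-,t_+]$ together with point masses $B(t_\pm)$ at $t_\pm$. We write $|\calE_\tau|$ for its mass, and put
\[
\calE:=\sum_\tau|\calE_\tau|,\qquad B_\tau^+:=B(t_+).
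\]
To measure the deviation of $F$ from the model at scale $e^t$, put
\begin{gather*}
[H]_t^2:=\int|H|^2\min\{e^{-Nt},\,e^{t/2}d(\zeta,\cdot)^{-N-1/2}\},\\
E_t:=F-c(t)F_\zeta,\qquad \calD(t):=[E_t]_t^2\big/|\phi(\zeta,e^t)|^2.
\end{gather*}
The definition of $c$ says that $\phi[E_t](\zeta,e^t)=0$.

\begin{lem}\label{lem:dev}
For $t_-\leq t\leq t_+$ we have $B(t)\calD(t)\leq Ae^N\int e^{-|s-t|/8}d\calE_\tau(s)$.
\end{lem}

\begin{proof}
Let $e(s)$ be the $\sigma$-mean of $|E_t/\phi(\zeta,e^t)|^2$ on $\{d(\zeta,\cdot)=e^s\}$. Then
\[
\calD(t)=\int\min\{e^{N(s-t)},e^{-(s-t)/2}\}\,e(s)\,ds.
\]
For $s\in[t_-,t_+]$ we have $E_t=F_\zeta\,(c(s)u+c(s)-c(t))$. By \eqref{eq:Bratio}, $|c(s)/c(t)|\leq2e^{a|s-t|}$. So \eqref{eq:cprime} gives
\[
e(s)\leq Ae^{4a|s-t|}\Big(D(s)+|s-t|\,\Big|\int_t^sD\Big|\Big).
\]
Put $w(x):=\min\{e^{Nx/2},e^{-x/4}\}$. The range $[t_-,t_+]$ then contributes at most $A\int w(s-t)D(s)\,ds$.

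On the other two ranges, estimate $F$ by \eqref{eq:basic} and $c(t)F_\zeta$ directly. We have $\Lambda_{\max I}(\zeta)\leq2|\phi(\zeta,e^t)|$ and $\Lambda_{\min I}(\zeta)\leq2e^{2a(t-t_-)}|\phi(\zeta,e^t)|$. Hence these ranges contribute at most $Aw(t_+-t)+Aw(t_--t)$. Finally, $B(t)w(s-t)\leq2e^Ne^{-|s-t|/8}B(s)$ by \eqref{eq:Bratio}.
\end{proof}

\subsection{The inequality on one tube}

\begin{prop}\label{prop:tube}
There is a real number $\kappa=(1+o(1))p/N$, depending only on $N$ and $p$, with the following property. For every tube $\tau$ and every $C_1\leq C$,
\[
\int_{\Omega_\tau}\min\{|f|^p,C_1M_\tau^2\}\leq\int_{\Omega_\tau}M_\tau^2\Big[1+\frac p2\big(|1+u|^2-1\big)\Big]+2\kappa B_\tau^+-(\kappa-C)|\calE_\tau|.
\]
\end{prop}

\begin{proof}
\emph{The quadratic term.} Let $k\in I$ and $s=\log r_k$. For $z\in S_k(\zeta)$ with $d(z,\zeta)=e^t$, \eqref{eq:eigen} gives
\[
c(t)f_\zeta(z)v(z)=\beta\int\big(\rho(z,\cdot)^{-N}-K_{\zeta,r_k}\big)E_s+(c(s)-c(t))f_\zeta(z).
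\]
Apply \eqref{eq:L2} to the part of $\rho(z,\cdot)^{-N}$ on $Q(\zeta,16r_{k+1})$. For the rest of the integral use \eqref{eq:smooth} and Cauchy-Schwarz, and for the last term use \eqref{eq:cprime}. We obtain
\[
\int_s^{s+\log\Theta}\!\!\int|v|^2d\sigma\,dt\leq Ca^2\Big(\calD(s)+\int_s^{s+\log\Theta}D\Big).
\]
By Lemma \ref{lem:dev}, $p^2\int_{\Omega_\tau}M_\tau^2|v|^2\leq C|\calE_\tau|$. Treating $p|v|\leq1$ and $p|v|>1$ separately, we see that $\min\{|1+v|^p,C_1\}\leq1+p\RePt v+Cp^2|v|^2$. Hence
\begin{equation}\label{eq:taylor}
\int_{\Omega_\tau}\min\{|f|^p,C_1M_\tau^2\}\leq\int_{\Omega_\tau}M_\tau^2(1+p\RePt v)+C|\calE_\tau|.
\end{equation}

\emph{The linear term.} Let $Q_t:=Q(\zeta,e^t)$ and $Y(t):=\int_{Q_t}(f\bar G_\zeta-F\bar g_\zeta)$, so that $Y'=c\int(v-u)\,d\sigma$. By $TG_\zeta=g_\zeta$ and Fubini's theorem, $Y(t)=Y_t[F]$, where
\[
Y_t[H]:=\int_{Q_t}T(H1_{Q_t^c})\bar G_\zeta-\int_{Q_t^c}T(H1_{Q_t})\bar G_\zeta.
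\]
We claim that, for linear combinations $H$ of $F$ and $F_\zeta$,
\begin{equation}\label{eq:flux}
\Big|Y_t[H]-\mu\,\phi[H](\zeta,e^t)\int_{Q_t}\bar G_\zeta\Big|\leq Ca\,e^{at}[H]_t.
\end{equation}
By dilation we may take $t=0$. Where $d(z,\zeta)\leq1/16$, \eqref{eq:smooth} shows that $T(H1_{Q_0^c})(z)$ differs from $\mu\phi[H](\zeta,1)$ by at most $Ca[H]_0$, and $|G_\zeta|$ alone has integral $O(1/a)$. But \eqref{eq:smooth} supplies the further factor $d(z,\zeta)^{1/2}$, and $\int_{Q_0}d^{1/2}|G_\zeta|\leq2$. Where $d(z,\zeta)\geq16$, we have $|T(H1_{Q_0})|\leq Ca\,d^{-N}[H]_0$. In between, $|G_\zeta|\leq C$, and we use \eqref{eq:L2} and \eqref{eq:smooth} as for the quadratic term. This proves \eqref{eq:flux}.

Put $\kappa:=Y_t[F_\zeta]$. By translation and dilation, $\kappa$ is independent of $\zeta$ and $t$. It is real, because $w\mapsto(\overline{w'},-\bar w_{n+1})$ conjugates $\rho$, $F_0$ and $G_0$. Since $\int_{Q_0}\bar G_\zeta=a^{-1}\int e^{ia\theta}d\sigma$, \eqref{eq:flux} gives $\kappa=(1+o(1))/a$. For $H=E_t$ it gives
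\[
Y=\kappa c+R,\qquad |R|\leq Ca|c|\sqrt{\calD}.
\]
Therefore
\[
p\,\RePt\int_{\Omega_\tau}M_\tau^2(v-u)=\kappa\big(B(t_+)-B(t_-)\big)+p\,\RePt\int_{t_-}^{t_+}|c|^{p-2}\bar c\,R'\,dt.
\]
Integrate the last term by parts. By \eqref{eq:cprime} and Lemma \ref{lem:dev}, its modulus is at most
\[
C\sum_\pm B(t_\pm)\sqrt{\calD(t_\pm)}+C\int B\sqrt{D\calD}\,dt\leq C|\calE_\tau|.
\]
Substitute this in \eqref{eq:taylor}, and use $p\RePt u=\frac p2(|1+u|^2-1)-\frac p2|u|^2$ and $\kappa\leq p/2$.
\end{proof}

\section{Counting between the tubes}

\subsection{Active points}
We say that $\xi$ is \emph{active at $k$} if
\begin{equation}\label{eq:active}
|y^m\partial_y^mf(\xi+y\bfi)|\geq N^{-2}a\Lambda_k(\xi)
\end{equation}
for some $y\in[y_k,y_{k+1}]$.

\begin{lem}\label{lem:active}
\begin{enumerate}
\item[(i)] The points of a ball of radius $y_{k+6}$ that are active at $k$ can be covered by $10e^{N^{1/3}}$ balls of radius $y_{k+2}$.
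\item[(ii)] If none of $k,\dots,i-1$ is a source for $\xi$, and $\xi$ is active at none of them, then $h_k(\xi)\leq A^N(2\Theta^{-N})^{i-k}h_i(\xi)$.
\item[(iii)] A ball of radius $y_{k+6}$ contains at most $e^{N^{1/3}}$ points of $\calZ_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\xi_0$ be the centre and $\Lambda:=\Lambda_k(\xi_0)$. By Lemma \ref{lem:level}(ii), $\Lambda_k=(1+o(1))\Lambda$ on the ball. Split $[y_k,y_{k+1}]$ into ten intervals $[s,\vartheta s]$. For each, let $H$ be the restriction of $F/\Lambda$ to $Q(\xi_0,N^2s)\cap\{|F|\leq2\Lambda\}$.

Outside $Q(\xi_0,N^2s)$, the kernel $y^m\partial_y^m(\rho+y)^{-N}$ has $L^1$ norm at most $(8\vartheta/N)^m$. Its integral against $F/\Lambda$ over any subset of $\{|F|>2\Lambda\}$ is at most $Cp2^{-p/2}$ in modulus. So by \eqref{eq:basic}, \eqref{eq:active} implies the hypothesis of Lemma \ref{lem:cover}. Each of the ten intervals thus requires at most $e^{N^{1/3}}$ balls of radius $\vartheta^4s\leq y_{k+2}$.

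(ii) Write $\psi(y):=f(\xi+y\bfi)$. By \eqref{eq:FR} and \eqref{eq:basic}, $|y^m\psi^{(m)}(y)|\leq Aa\Lambda_l$ for all $y\geq y_l$. Suppose that $|y^m\psi^{(m)}(y)|\leq N^{-2}a\Lambda_l$ on $[y_l,y']$. Taylor's formula at infinity gives, on this interval,
\[
|y\psi'(y)|\leq y\int_y^\infty|x^m\psi^{(m)}(x)|\,\frac{dx}{x^2}\leq a\Lambda_l\Big(N^{-2}+A\frac y{y'}\Big).
\]
Integrate, and use Lemma \ref{lem:kernel}(i) at both ends. This gives
\begin{equation}\label{eq:flat}
|\phi_l(\xi)-\phi(\xi,Ny')|\leq Aa\Lambda_l\big(1+N^{-2}\log(y'/y_l)\big).
\end{equation}
If $i-k\leq N^{3/2}$, apply this with $y'=y_i$ for $k\leq l<i$. There are no sources, so $\Lambda_k\leq\Lambda_i+Aa\Lambda_k$, and $\Lambda_k^p\leq A^N\Lambda_i^p$. A longer range is cut into such pieces, which gives $\Lambda_k^p\leq A^N2^{i-k}\Lambda_i^p$.

(iii) If $k$ is good for $\xi$, then $|\phi_k(\xi)-\phi(\xi,\vartheta r_k)|\geq a(\log\vartheta-1)\Lambda_k(\xi)$ by \eqref{eq:aligned}. In view of \eqref{eq:flat}, \eqref{eq:active} holds for some $y\in[y_k,\vartheta y_k]$. By the proof of (i), such points are covered by $e^{N^{1/3}}$ balls of radius $\vartheta^4y_k$. Each contains at most one point of $\calZ_k$, by \eqref{eq:sep}.
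\end{proof}

\subsection{Weighted coverings}
A \emph{weighted ball of level $k$} is a ball of radius $y_{k+5}$ together with a positive weight. A family of weighted balls \emph{dominates} the pair $(\xi,k)$ if one of its balls of level $k$ contains $\xi$ and has weight at least $h_k(\xi)$.

\begin{lem}\label{lem:count}
Fix a ball $\Delta$, an index $i$ and $h>0$. Consider the pairs $(\xi,k)$ with $\xi\in\Delta$, $k\leq i$ and $h_i(\xi)\leq h$ such that $k,\dots,i-1$ are ordinary for $\xi$.
\begin{enumerate}
\item[(i)] If $\Delta$ has radius $y_{i+2}$, those with $k<i$ are dominated by a family of total weight at most $e^{-\eta N/2}h$.
\item[(ii)] If $\Delta$ has radius $y_{i+5}$, all of them are dominated by a family of total weight at most $A^Nh$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $g\geq0$, cover $\Delta$ by $n_g$ balls of level $i-g$. Give each the weight $w_gh$, where
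\[
w_g:=\min\{e^{-\eta Ng},\ A^N(2\Theta^{-N})^g\}.
\]
By Lemma \ref{lem:active}(ii), this first generation dominates the pairs for which $\xi$ is active at none of $k,\dots,i-1$. In case (i), we can take $n_g=1$ for $g\leq3$ and $n_g\leq(9\Theta^{g-3})^{N-1}$ for $g>3$. Then
\[
\sum_{g\geq1}n_gw_g\leq3e^{-\eta N}+A^N\Theta^{-3(N-1)}\sum_{g>3}(2/\Theta)^g\leq4e^{-\eta N}.
\]
In case (ii), $n_g\leq(9\Theta^g)^{N-1}$, so $\sum_{g\geq0}n_gw_g\leq A^N$.

Now take any ball of the current generation, of level $l+1$ and weight $w$. Cover its points that are active at $l$ as in Lemma \ref{lem:active}(i). If $l$ is ordinary for such a point and $h_{l+1}\leq w$ there, then $h_l\leq e^{-\eta N}w$. To each covering ball apply the construction of case (i), including $g=0$, with $l$ and $e^{-\eta N}w$ in place of $i$ and $h$. This produces the next generation, and multiplies the total weight by at most $20e^{N^{1/3}-\eta N}$.

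By induction on the number of active indices, the union of the generations dominates all the pairs. Sum the geometric series, omitting in case (i) the initial ball of level $i$.
\end{proof}

\subsection{Starting weights and remaining mass}
For each $j$, choose a maximal $y_j$-separated set $\calS_j$ of points for which $j$ is a source. Put
\[
\calS:=\sum_j\sum_{\xi\in\calS_j}h_j(\xi).
\]
Call $(\xi,k)$ \emph{tame} if $\xi\notin\calZ_{k-1}$ and there are a tube $(\zeta,I)$ and an index $j>k$ with
\[
j-22,\dots,j\in I,\qquad y_{j-2}\leq d(\xi,\zeta)\leq y_j,\qquad \Lambda_k(\xi)^p\leq C_2\Lambda_j(\zeta)^p.
\]
The constant $C_2\leq C$ is determined in the next proof.

\begin{prop}\label{prop:dominate}
There is a family of total weight at most $e^{-\eta N/4}\calE+C\calS$ that dominates every pair $(\xi,k)$ which is not tame and for which $k$ is not good.
\end{prop}

\begin{proof}
Given such a pair, let $j\geq k$ be the least index that is not ordinary for $\xi$. The pairs for which $j$ is a source are dominated with total weight $C\calS$. This follows from Lemma \ref{lem:level}(ii) and Lemma \ref{lem:count}(ii), applied about each point of $\calS_j$.

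Otherwise $j>k$ is good for $\xi$, and $d(\xi,\zeta)\leq y_j$ for some $\zeta\in\calZ_j$. We fix the cell $(\zeta,j)$, in the tube $\tau=(\zeta,I)$, and treat together all pairs attached to it in this way. Let $t^*:=\log r_{j+1}$ and $\Lambda:=\Lambda_j(\zeta)$. Lemma \ref{lem:kernel}(ii) gives $|\phi_{j+1}(\xi)-\phi_{j+1}(\zeta)|\leq Aa\Theta^{-1/2}\Lambda$. With Lemma \ref{lem:good}(ii), this yields
\begin{equation}\label{eq:hj}
h_j(\xi)\leq2|\phi_{j+1}(\xi)|^pr_{j+1}^N\leq e^{\eta N/8}B(t^*).
\end{equation}
Call the cell \emph{quiet} if $j-22\in I$ and $\int_{\log r_{j-22}}^{t^*}D\leq e^{-\sqrt N}$.

\subsubsection*{Case I: the cell is not quiet}
Let $s<t^*$ be the largest point with $\int_s^{t^*}D=e^{-\sqrt N}$, or $s=t_-$ if there is none. Then $t^*-s\leq23\log\Theta$, and $B\geq B(t^*)/2$ on $[s,t^*]$ by \eqref{eq:cprime}. Hence $B(t^*)\leq2e^{\sqrt N}\calE_\tau([s,t^*])$. Apply Lemma \ref{lem:count}(i) with $i=j$ and the bound \eqref{eq:hj}. Summed over all such cells, the weight is at most $Ae^{\sqrt N-3\eta N/8}\calE$.

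\subsubsection*{Case II: the cell is quiet}
By \eqref{eq:cprime}, $B$ stays within a factor $2$ of $B(t^*)$ on $[\log r_{j-22},t^*]$. We have $d(\xi,\zeta)\geq y_{j-2}$. Otherwise Lemma \ref{lem:kernel}(ii) at radius $r_{j-1}$ would give $h_{j-1}(\xi)\geq e^{-\eta N/8}B(t^*)$, and by \eqref{eq:hj} the index $j-1$ would not be ordinary.

Put $t:=\log y_j$ and $e_l(\xi):=\phi[E_t](\xi,r_l)$. The means of $|c(t)F_\zeta|^{p/2}$ over all sets $Q(\xi,r)$ are at most $C\Lambda^{p/2}$. So Lemma \ref{lem:kernel}(i), \eqref{eq:eigen} and $\mu=N^a(1+O(a))$ give
\begin{equation}\label{eq:model}
\phi_l(\xi)=c(t)N^{-a}\big(\rho(\xi,\zeta)+y_l\big)^{-a}+e_l(\xi)+O(a\Lambda)\qquad(l\leq j).
\end{equation}
For $k\leq i\leq j$ we have $\Lambda_i(\xi)=\max_{i\leq l\leq j}|\phi_l(\xi)|$. Since $Nd(\xi,\zeta)\geq r_{j-2}$, it follows that
\begin{equation}\label{eq:before}
\Lambda_i(\xi)^p\leq A^NB(t)\,r_{j-2}^{-N}\qquad\text{if }|e_l(\xi)|\leq3a\Lambda\text{ for }i\leq l\leq j.
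\end{equation}
Choose $C_2$ so that the right side is at most $C_2\Lambda^p$.

\emph{Step 1: $|e_l(\xi)|>3a\Lambda$ for some $l$ with $k-1\leq l\leq j$.} Suppose not. The pair is not tame, so \eqref{eq:before} forces $\xi\in\calZ_{k-1}$. Then $d(\xi,\zeta)\geq y_k$. This is known if $k\leq j-2$, and follows from \eqref{eq:sep} if $k=j-1$. Now \eqref{eq:model} gives $|\phi_{k-1}(\xi)-\phi_k(\xi)|\leq Aa\Lambda$. But $k-1$ is good for $\xi$ and $\Lambda_{k-1}(\xi)\geq\Lambda/2$, so this contradicts \eqref{eq:aligned}.

\emph{Step 2: $|e_l(\xi)|\leq a\Lambda$ for $j-5\leq l\leq j$.} Let $r:=r_{j+1}/2$. Since $\int K_{\zeta,y_j}E_t=0$,
\[
e_l(\xi)=\frac\beta\mu\int\big[(K_{\xi,r_l}-K_{\xi,r})+(K_{\xi,r}-K_{\zeta,r})+(K_{\zeta,r}-K_{\zeta,y_j})\big]E_t.
\]
The middle kernel contributes $O(a\Theta^{-1/2}\Lambda)$, by Lemma \ref{lem:kernel}(ii). The other two are supported in $\{y_j\leq d(\zeta,\cdot)\leq r_{j+1}\}$. By quietness and \eqref{eq:cprime}, the integral of $|K_\zeta||E_t|^2$ over this set is at most $A\Lambda^2e^{-\sqrt N}$. Use Cauchy-Schwarz and Lemma \ref{lem:kernel}(iii), with $\delta\leq2\Theta^5=2N^{1/4}$. These two kernels then contribute at most $a\Lambda\exp(AN^{1/4}-\sqrt N/2)$, which completes this step.

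Let $i-1$ be the largest index $l$ as in Step 1. Then $k\leq i\leq j-5$, and \eqref{eq:before} applies both to $i$ and to $j-5$.

\emph{Step 3: the covering.} Let $Q:=Q(\zeta,16y_j)$ and $U_l(\xi):=\int_Q|K_{\xi,r_l}||E_t|$. For $l\leq j$, \eqref{eq:smooth} and $r_l\leq Ny_j$ show that
\[
|K_{\xi,r_l}1_{Q^c}-K_{\zeta,y_j}|\leq A^Ny_j^{1/2}d(\zeta,\cdot)^{-N-1/2}1_{\{d(\zeta,\cdot)\geq y_j\}}.
\]
By Cauchy-Schwarz there is an absolute $A_1$ with
\[
|e_l(\xi)|\leq2aU_l(\xi)+A_1^Na\Lambda\sqrt{\calD(t)}.
\]

Suppose first that $A_1^N\sqrt{\calD(t)}\geq1$. Apply Lemma \ref{lem:count}(ii) to $\Delta(\zeta,y_j)$, with index $j-5$ and $h=A^N\Theta^{-3N}B(t)$. Our pairs are dominated with total weight at most
\begin{equation}\label{eq:quietweight}
A^N\Theta^{-3N}B(t)\calD(t).
\end{equation}

Otherwise $U_{i-1}(\xi)>\Lambda$. For each $i\leq j-5$, choose a maximal $r_{i-1}$-separated set of points $\xi_*\in\Delta(\zeta,y_j)$ with $U_{i-1}(\xi_*)>\Lambda$. All the boxes $Q^*(\xi_*,r_{i-1})$ are pairwise disjoint. For $z$ in such a box, the triangle inequality gives $\int_Qd(z,\cdot)^{-N}|E_t|\geq4^{-N}\Lambda$. So \eqref{eq:L2} yields
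\[
\sum_i\sum_{\xi_*}r_{i-1}^N\leq A^N\Lambda^{-2}\int_Q|E_t|^2\leq A^Ny_j^N\calD(t).
\]
Cover each $\Delta(\xi_*,r_{i-1})$ by $(9\Theta^{14})^{N}$ balls of radius $y_{i+5}$. Apply Lemma \ref{lem:count}(ii) to each of them with $h=A^NB(t)(r_i/r_{j-2})^N$, as \eqref{eq:before} allows. Since $r_i=\Theta r_{i-1}$ and $y_j=\Theta^{-18}r_{j-2}$, the total weight is again bounded by \eqref{eq:quietweight}.

By Lemma \ref{lem:dev}, the sum of \eqref{eq:quietweight} over all quiet cells is at most $A^N\Theta^{-3N}\calE$. Together with Case I, this proves the proposition.
\end{proof}

\begin{cor}\label{cor:two}
There is $C_1\leq C$ such that
\begin{gather}
\sum_\tau B_\tau^+\leq\tfrac14\calE+C\calS,\label{eq:births}\\
\|f\|_p^p\leq\sum_\tau\int_{\Omega_\tau}\min\{|f|^p,C_1M_\tau^2\}+C(\calE+\calS).\label{eq:mass}
\end{gather}
\end{cor}

\begin{proof}
Let $\tau=(\zeta,I)$ and $k=1+\max I$. Then $k$ is not good for $\zeta$, and $\zeta\in\calZ_{k-1}$. So $(\zeta,k)$ is dominated by the family of Proposition \ref{prop:dominate}, and $B_\tau^+\leq h_k(\zeta)$. By Lemma \ref{lem:active}(iii), each weighted ball serves at most $e^{N^{1/3}}$ tubes. This proves \eqref{eq:births}.

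For \eqref{eq:mass}, let $z=\xi+y\bfi$ with $r_k\leq y<r_{k+1}$, and recall that $|f(z)|^p\leq C\Lambda_k(\xi)^p$. The points with $(\xi,k)$ dominated contribute at most $C$ times the total weight.

If $(\xi,k)$ is tame, then $r_{j-22}\leq d(z,\zeta)<r_{j+1}$. So $z\in\Omega_\tau$ and $|f(z)|^p\leq CM_\tau(z)^2$.

If $k$ is good for $\xi$, take $\zeta\in\calZ_k$ with $d(\xi,\zeta)\leq y_k$, and let $\tau$ be the tube of $(\zeta,k)$. Then $r_k\leq d(z,\zeta)\leq2r_{k+1}$ and $|f(z)|^p\leq C\Lambda_k(\zeta)^p$. Either $z\in\Omega_\tau$ and $|f(z)|^p\leq CM_\tau(z)^2$, or $k=\max I$. Points of the last kind contribute at most $CB_\tau^+$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It remains to control the overlaps of the tubes and the sum $\calS$. Write $\lambda_k:=\Lambda_k^{p/2}$. On $S_k(\zeta)$ we have $M_\tau\leq C\lambda_k(\zeta)$. Since $h_k\leq2h_{k+1}$ along a tube $(\zeta,I)$,
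\begin{equation}\label{eq:down}
\sum_{k\in I,\ k\leq l}\lambda_k(\zeta)r_k^N\leq C\lambda_l(\zeta)r_l^N\qquad(l\in I).
\end{equation}

Let $J\geq22$ be a large absolute constant, and call a cell $(\zeta,k)$ \emph{inner} if $k+J$ belongs to the same interval $I$. Suppose that $(\zeta,k)$ is inner and $d(\xi,\zeta)\leq4r_{k+1}$. Lemma \ref{lem:level}(ii) and the definition of a good index give
\[
\lambda_{k+J}(\xi)\leq C(\Theta e^{-\eta})^{-NJ/2}\lambda_k(\xi),
\]
with $C$ independent of $J$. Fix $J$ so that the factor on the right is at most $\frac12$. For each $k$ there are at most $C$ such $\zeta$, each with $\lambda_k(\zeta)\leq C\lambda_k(\xi)$. Since $\lambda_k(\xi)$ is nonincreasing in $k$, we obtain, for all $\xi$ and $l$,
\begin{equation}\label{eq:up}
\sum\big\{\lambda_k(\zeta):\ (\zeta,k)\text{ inner},\ k\geq l,\ d(\xi,\zeta)\leq4r_{k+1}\big\}\leq C\lambda_l(\xi).
\end{equation}
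Let $M_\tau^\circ$ equal $M_\tau$ on the shells of the inner cells of $\tau$ and $0$ elsewhere. Put $\Phi:=\sum_\tau M_\tau^\circ$.

\subsection{Overlaps}
Let $(\zeta,k)$ and $(\zeta',k')$, with $k'\leq k$, be inner cells of different tubes whose shells meet. Then $d(\zeta,\zeta')\leq4r_{k+1}\leq y_{k+J}$. By \eqref{eq:sep}, the second tube does not reach $k+J$, so its top index $l'$ satisfies $k>l'-J$. Sum over $k'$ by \eqref{eq:down} and over $(\zeta,k)$ by \eqref{eq:up}. With Lemma \ref{lem:level}(ii), this gives
\[
\sum_{\tau\neq\tau'}\int M_\tau^\circ M_{\tau'}^\circ\leq C\sum_{\tau'}\lambda_{l'}(\zeta')\,r_{l'}^N\,\lambda_{l'-J}(\zeta')\leq C\sum_{\tau'}B_{\tau'}^+\leq C\calE.
\]

On $\Omega_\tau$ we have $|1+u|^2=(X/M_\tau)^{4/p}$. By concavity,
\[
M_\tau^2\Big[1+\frac p2\big(|1+u|^2-1\big)\Big]\leq2XM_\tau-M_\tau^2.
\]
We use this on the inner shells, together with the identity
\[
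\sum_\tau\big(2XM_\tau^\circ-(M_\tau^\circ)^2\big)=X^2-(X-\Phi)^2+\sum_{\tau\neq\tau'}M_\tau^\circ M_{\tau'}^\circ.
\]
Each tube has at most $J$ other shells. On each of them, \eqref{eq:basic} with $s=2$ and Lemma \ref{lem:good}(ii) give $\int M_\tau^2(|1+u|^2-1)\leq o(1)B_\tau^+$, while $\int M_\tau^2\leq CB_\tau^+$. Altogether,
\begin{equation}\label{eq:Fside}
\sum_\tau\int_{\Omega_\tau}M_\tau^2\Big[1+\frac p2\big(|1+u|^2-1\big)\Big]\leq\|F\|_p^p-\|X-\Phi\|_2^2+o(1)\,p\,\calE.
\end{equation}

\subsection{Sources}
Writing $l=\max I$ for each tube $(\zeta,I)$, put
\[
W:=|X-\Phi|+\sum_{(\zeta,I)}\lambda_l(\zeta)1_{Q^*(\zeta,r_l)}.
\]
By \eqref{eq:sep}, each point lies in at most $C$ of these boxes. Hence $\|W\|_2^2\leq2\|X-\Phi\|_2^2+C\calE$.

Let $k$ be a source for $\xi$, and consider the integral of $\Phi$ over $Q(\xi,r_{k+1})$. Inner cells of index at least $k$ contribute at most $C\lambda_k(\xi)r_k^N$, by \eqref{eq:up}. A cell of smaller index contributes only if $d(\xi,\zeta)\leq4r_{k+1}$. At most $C$ tubes with such a centre reach the index $k$, and by \eqref{eq:down} they contribute at most $C\lambda_k(\xi)r_k^N$. Each other such tube has top index $l<k$ and contributes at most $C\lambda_l(\zeta)r_l^N$. Its box lies in $Q':=Q(\xi,9r_{k+1})$. Since $X_k(\xi)=p\lambda_k(\xi)$, we get
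\[
p\lambda_k(\xi)r_k^N\leq C\lambda_k(\xi)r_k^N+C\int_{Q'}W.
\]
Absorb the first term on the right and apply Cauchy-Schwarz:
\[
h_k(\xi)\leq\frac{C}{p^2r_k^N}\Big(\int_{Q'}W\Big)^2\leq\frac C{p^2}\int_{Q'}W(w)^2\Big(\frac{y(w)}{r_k}\Big)^{1/2}d\nu(w).
\]
For fixed $k$, a point $w$ lies in at most $C$ of the sets $Q'$ with $\xi\in\calS_k$, and in none unless $y(w)<9r_{k+1}$. Summing over $k$, we find
\begin{equation}\label{eq:sources}
\calS\leq Cp^{-2}\big(\|X-\Phi\|_2^2+\calE\big).
\end{equation}

\subsection{Conclusion}
Combining \eqref{eq:mass}, Proposition \ref{prop:tube} and \eqref{eq:Fside}, we have
\[
\|f\|_p^p\leq\|F\|_p^p-\|X-\Phi\|_2^2+2\kappa\sum_\tau B_\tau^+-\kappa\calE+o(1)\,p\,\calE+C\calS.
\]
Now use \eqref{eq:births}, then \eqref{eq:sources}, and recall that $\kappa=(1+o(1))p/N$. This gives
\[
\|f\|_p^p\leq\|F\|_p^p-\Big(1-\frac Cp\Big)\|X-\Phi\|_2^2-\Big(\frac1{2N}-o(1)\Big)p\,\calE\leq\|F\|_p^p.
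\]
Bounded functions with compact support are dense, so $\|T\|_{p\to p}\leq1$. Together with the first inequality in \eqref{eq:liu}, this proves Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:weighted}]
Regard a function on $\calU^n$ as a function on $\calU^{n+\alpha}$ that is independent of the first $\alpha$ variables. The fibre over $z$ is a Euclidean ball of volume $\pi^\alpha y(z)^\alpha/\alpha!$. So this extension is a constant multiple of an isometry from $L^p(y^\alpha dV)$ into $L^p(\calU^{n+\alpha})$. By the mean value property on the fibres, it intertwines $P_{n,\alpha}$ and $P_{\calU^{n+\alpha}}$. Theorem \ref{thm:main} therefore gives the upper bound. For $p>2$, the test functions in \cite[Section 5]{Liu18} depend only on the last variable, so they give the matching lower bound. The case $p<2$ follows by duality.
\end{proof}

\end{document}
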